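\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[text={16cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vu}{\vec{u}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dep}{{=}}
\newcommand{\anonym}{\mathrel{\Upsilon}}
\newcommand{\ilor}{\mathbin{\underline{\lor}}}
\newcommand{\jer}{\smallsetminus}
\DeclareMathOperator{\len}{len}

\title{Flattening and arity in team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
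We give a short proof of the hierarchy theorem of Hella, Luosto and
V\"a\"an\"anen: dependence, exclusion, inclusion, anonymity and
independence atoms cannot be defined from atoms of lower arity, even
with the help of arbitrary Lindstr\"om quantifiers. The proof uses no
dimension theory. First, we replace the atoms of a formula by literals
in new symbols of the same or lower arity. Second, we show that if the
formula defined a $k$-ary atom, then the resulting classical formula
would define more $k$-ary relations than the new symbols have
interpretations.
\end{abstract}

\section{Introduction}

Counting is a standard way to prove non-definability on finite models.
A fixed classical formula defines one relation for each interpretation
of its symbols. On a large finite set it can therefore define only a
small share of the $k$-ary relations from symbols of arity below $k$.

In team semantics a formula defines a whole family of relations, and
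this argument is not directly available. Nevertheless, Hella, Luosto and
V\"a\"an\"anen \cite[Theorem~5.9]{HLV}\footnote{Numbers refer to the
arXiv version of April 2023.} proved a strong arity hierarchy theorem
for the usual atoms. Their proof bounds the \emph{upper dimension} of
definable families. It calculates the dimensions of the atoms by means
of convex shadows and critical sets, controls the effect of dummy
variables, and shows that the logical operations are local Kripke
operators and hence preserve growth classes of dimensions. We show that
the classical counting argument suffices after all. The proof consists
of one induction on formulas and one example for each atom, and it
depends on no earlier result.

The ideas involved have the following history. Upper dimension grew out
of \cite{Ci,HLSV,LV}, and it has recently been applied to propositional
team logics in \cite{HHV}. The final comparison of growth rates in our
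proof is that of \cite{HLV}, and most of our example teams occur in the
calculations there. Arity hierarchies for sentences were obtained in
\cite{DK,GHK,Ha}, and a hierarchy for totality atoms in \cite{Ga2}.

The closest predecessor of our main lemma is due to Galliani
\cite[Lemma~13 and Theorem~14]{Ga1}. Adapting the flattening of
\cite{Va}, he replaces every atom by $\top$. He proves that if all atoms
of a formula are upward closed, then a team satisfying the formula can
be enlarged by any assignments that satisfy the flattening. Our
induction follows his. The atoms we need are not upward closed, so we
replace them by literals in new symbols instead of by $\top$. Such
symbols are familiar from translations into existential second order
logic \cite{DK,GHK,Ro}; in particular, our treatment of exclusion is
R\"onnholm's \cite{Ro}. Those translations must also express that the
witnesses required by an inclusion or independence atom exist. For us
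the team being enlarged supplies the witnesses. What we add is that with
this change Galliani's lemma holds for all the atoms, and that the
hierarchy theorem can then be read off from it.

\subsection*{An outline of the paper}

Section~2 recalls the logics. Section~3 contains the two lemmas. In
Section~4 we deduce the hierarchy theorem (Theorem~\ref{hierarchy}) and
then extend it to the larger logics considered in \cite{HLV}. Section~5
concludes with two questions.

\section{Basic notions}

Our definitions agree with those of \cite{HLV}.

\subsection{Teams}

We write $M$ both for a model and for its universe. A \emph{team} with
domain $V$ is a set $T$ of assignments $s\colon V\to M$. For a tuple
$\vx$ of variables in $V$, put $T(\vx)=\{s(\vx)\mid s\in T\}$. The
assignment $s(\vb/\vy)$ sends $\vy$ to $\vb$ and otherwise agrees
with~$s$. If $\len(\vy)=r$ and $F\colon T\to\mathcal{P}(M^r)$, put
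$T[F/\vy]=\{s(\vb/\vy)\mid s\in T,\ \vb\in F(s)\}$.

Formulas are built from first order literals and the atoms of
Definition~\ref{atoms} by $\land$, $\lor$ and Lindstr\"om quantifiers
$Q_\cK$. Here $\cK$ is any isomorphism closed class of structures
$(A,B)$ with $B\subseteq A^r$, for a fixed $r\ge1$.

\begin{definition}
\begin{enumerate}[(a)]
\item For a literal $\phi$, $M\models_T\phi$ if every $s\in T$
satisfies $\phi$.
\item $M\models_T\psi_1\land\psi_2$ if $M\models_T\psi_1$ and
$M\models_T\psi_2$.
\item $M\models_T\psi_1\lor\psi_2$ if $T=T_1\cup T_2$ for some teams
with $M\models_{T_1}\psi_1$ and $M\models_{T_2}\psi_2$.
\item $M\models_T Q_\cK\vy\,\psi$ if $M\models_{T[F/\vy]}\psi$ for some
$F\colon T\to\mathcal{P}(M^r)$ such that $(M,F(s))\in\cK$ for all
$s\in T$.
\end{enumerate}
\end{definition}

Clause (d) goes back to \cite{En}. The quantifiers $\exists$ and
$\forall$ are the cases where $r=1$ and $\cK$ requires $B\ne\emptyset$
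and $B=A$, respectively.

\subsection{Atoms and their arities}

\begin{definition}\label{atoms}
A team $T$ satisfies
\begin{enumerate}[(a)]
\item the \textbf{dependence atom} $\dep(\vx,y)$ if any $s,s'\in T$
that agree on $\vx$ agree on $y$;
\item the \textbf{exclusion atom} $\vx\mid\vy$ if
$T(\vx)\cap T(\vy)=\emptyset$;
\item the \textbf{inclusion atom} $\vx\subseteq\vy$ if
$T(\vx)\subseteq T(\vy)$;
\item the \textbf{anonymity atom} $\vx\anonym y$ if each value of $\vx$
in $T$ occurs in $T$ with at least two values of $y$;
\item the \textbf{independence atom} $\vx\perp_{\vz}\vy$ if for any
$s,s'\in T$ that agree on $\vz$ there is $s''\in T$ with
$s''(\vz\vx)=s(\vz\vx)$ and $s''(\vy)=s'(\vy)$;
\item the \textbf{general atom} $\alpha_C(\vx)$, where $C$ is an
isomorphism closed class, if $(M,T(\vx))\in C$.
\end{enumerate}
In (b)--(e) the tuples $\vx$ and $\vy$ are nonempty, and in (b) and (c)
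they have equal length. An independence atom is \emph{pure} if $\vz$ is
empty and \emph{conditional} otherwise. Its \emph{arity} is
$\len(\vz)+\max(\len(\vx),\len(\vy))$. The arity of every other atom is
$\len(\vx)$. A \emph{constancy atom} $\dep(\vy)$ abbreviates the
conjunction of the $0$-ary dependence atoms $\dep(y_i)$.
\end{definition}

Let $\alpha$ be an atom written with pairwise distinct variables, and
let $\phi$ be a formula, in any vocabulary, whose free variables are
among these. We say that $\phi$ \emph{defines $\alpha$ in $M$} if $\phi$
and $\alpha$ are satisfied in $M$ by the same teams on these variables.
The atom is \emph{definable} in a logic if one formula of the logic
defines it in all finite models.

\section{Flattening and coding}

\subsection{Flattening with new symbols}

\begin{definition}
The \emph{flattening} $\phi^*$ of $\phi$ is obtained by replacing each
occurrence of an atom by the formula in the middle column of
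Table~\ref{flat}. Every occurrence receives its own new symbols $f$, $R$
or $R'$.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
atom & flattening & interpretation for a team $T$ satisfying the atom\\
\hline
$\dep(\vx,y)$ & $y=f(\vx)$
  & any $f$ with $f(t(\vx))=t(y)$ for all $t\in T$\\
$\vx\mid\vy$ & $R(\vx)\land\lnot R(\vy)$ & $R=T(\vx)$\\
$\vx\subseteq\vy$ & $R(\vx)$ & $R=T(\vy)$\\
$\vx\anonym y$ & $R(\vx)$ & $R=T(\vx)$\\
$\vx\perp_{\vz}\vy$ & $R(\vz\vx)\land R'(\vz\vy)$
  & $R=T(\vz\vx)$, \ $R'=T(\vz\vy)$\\
$\alpha_C(\vx)$ & $R(\vx)$ & $R=T(\vx)$
\end{tabular}
\caption{Flattenings of atoms.\label{flat}}
\end{table}

Note that the arity of a new symbol never exceeds the arity of its atom,
and that only dependence atoms produce function symbols.

We evaluate $\phi^*$ on single assignments, in expansions $N$ of $M$ to
the new symbols. Literals, $\land$ and $\lor$ have their classical
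meaning, and $N\models_s Q_\cK\vy\,\psi^*$ means that
\begin{equation}\label{quant}
\text{there is $B$ with $(M,B)\in\cK$ such that
$N\models_{s(\vb/\vy)}\psi^*$ for all $\vb\in B$.}
\end{equation}
For $\exists$ and $\forall$ this is again the classical meaning.

\begin{lemma}[Flattening Lemma]\label{flatlemma}
Suppose $M\models_T\phi$. Then $M$ has an expansion $N$ such that the
team $D=\{s\mid N\models_s\phi^*\}$, taken with the same domain as $T$,
has the following properties:
\begin{enumerate}[(a)]
\item $T\subseteq D$;
\item $M\models_S\phi$ whenever $T\subseteq S\subseteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\phi$. For a literal, take $N=M$.

\emph{Atoms.} Interpret the new symbols as in Table~\ref{flat}. Then (a)
is immediate. Let $T\subseteq S\subseteq D$. A dependence or exclusion
atom holds in every subset of $D$. For inclusion we have
$S(\vx)\subseteq T(\vy)\subseteq S(\vy)$. For anonymity and general
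atoms we have $S(\vx)=T(\vx)$. This settles general atoms, and it shows
for anonymity that each value of $\vx$ in $S$ occurs with two values of
$y$ already in $T$. For independence, let $s,s'\in S$ agree on $\vz$. As
$S\subseteq D$, there are $t,t'\in T$ with $t(\vz\vx)=s(\vz\vx)$ and
$t'(\vz\vy)=s'(\vz\vy)$. These agree on $\vz$, and the witness that $T$
contains for $t,t'$ is also a witness for $s,s'$.

\emph{Conjunction.} If $\phi=\psi_1\land\psi_2$, apply the induction
hypothesis to $T$ and each $\psi_i$, obtaining a team $D_i$. The two
expansions interpret disjoint sets of new symbols, so we may combine
them. Then $D=D_1\cap D_2$, and (a) and (b) follow.

\emph{Disjunction.} If $\phi=\psi_1\lor\psi_2$, write $T=T_1\cup T_2$
with $M\models_{T_i}\psi_i$. Apply the induction hypothesis to $T_i$ and
$\psi_i$, and combine the expansions. Now $D=D_1\cup D_2\supseteq T$. If
$T\subseteq S\subseteq D$, then $S$ is the union of the two teams
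$S\cap D_i$. Each satisfies its $\psi_i$, because
$T_i\subseteq S\cap D_i\subseteq D_i$.

\emph{Quantifiers.} If $\phi=Q_\cK\vy\,\psi$, let $F$ witness
$M\models_T\phi$. The induction hypothesis for $T[F/\vy]$ and $\psi$
gives an expansion $N$ and a team $E=\{s\mid N\models_s\psi^*\}$
containing $T[F/\vy]$. For $s\in T$ the set $B=F(s)$ is as required in
\eqref{quant}, so $T\subseteq D$. If $T\subseteq S\subseteq D$, extend
$F$ to a function $G$ on $S$ by letting $G(s)$, for $s\in S\jer T$, be a
set $B$ as in \eqref{quant}. Then
$T[F/\vy]\subseteq S[G/\vy]\subseteq E$. Hence $M\models_{S[G/\vy]}\psi$,
and $G$ witnesses $M\models_S\phi$.
\end{proof}

\subsection{Coding relations by teams}

Let $k\ge1$ and $|M|=n\ge2$, and name two distinct elements of $M$ by
$0$ and $1$. We write $\vec0$ and $\vec1$ for the constant tuples. Call
a relation $A\subseteq M^k$ \emph{marked} if it contains every tuple
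ending in $0$ and no tuple ending in $1$. There are $2^{(n-2)n^{k-1}}$
marked relations.

Let $\alpha$ be a $k$-ary exclusion, inclusion, anonymity or
independence atom with distinct variables. For $\vx\perp_{\vz}\vy$ we
may assume by symmetry that $\len(\vx)\ge\len(\vy)$, and we put
$\vu=\vz\vx$. For the other atoms put $\vu=\vx$. In each case the
variables of $\alpha$ are the $k$-tuple $\vu$ followed by an $l$-tuple
$\vy$ with $l\ge1$. We identify an assignment $s$ with the pair
$(s(\vu),s(\vy))\in M^k\times M^l$.

\begin{lemma}\label{coding}
There is $\vc\in M^l$ such that for every marked $A$ some team $T_A$
satisfies $\alpha$ and has the following properties:
\begin{enumerate}[(a)]
\item if $\va\in A$, then $(\va,\vc)\in T_A$;
\item if $\va\in M^k\jer A$, then $T_A\cup\{(\va,\vc)\}$ does not
satisfy $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose as follows:
\[
\renewcommand{\arraystretch}{1.2}
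\begin{array}{c|cccc}
 & \text{exclusion} & \text{inclusion} & \text{anonymity}
 & \text{independence}\\
\hline
T_A & A\times(M^k\jer A) & A\times A & A\times M & A\times M^l\\
\vc & \vec1 & \vec0 & 0 & \vec0
\end{array}
\]
Each $T_A$ satisfies its atom, and (a) holds since $\vec0\in A$ and
$\vec1\notin A$. Let $\va\notin A$ and $S=T_A\cup\{(\va,\vc)\}$.
Exclusion fails in $S$, since $S$ contains both $(\va,\vec1)$ and
$(\vec0,\va)$. Inclusion fails, since $\va\in S(\vx)$ but $S(\vy)=A$.
Anonymity fails, since $\va$ occurs with only one value of $y$. For
independence, let $\va'\in A$ be $\va$ with its last entry changed
to~$0$. The last variable of $\vu$ belongs to $\vx$, so the assignments
$(\va,\vec0)$ and $(\va',\vec1)$ of $S$ agree on $\vz$. The witness they
require is $(\va,\vec1)$, which is not in $S$.
\end{proof}

\section{Applications}

\subsection{Hierarchy results}

Part (a) of the next theorem contains part (a) of
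\cite[Theorem~5.9]{HLV}, and part (b) contains its parts (b)--(e).
Constancy atoms are allowed in both parts, as they are built from
$0$-ary dependence atoms.

\begin{theorem}[Hierarchy Theorem]\label{hierarchy}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item The $k$-ary dependence atom is not definable in first order logic
extended by all Lindstr\"om quantifiers, the dependence atoms of arity
$<k$, and the exclusion, inclusion, anonymity, independence and general
atoms of arity $\le k$.
\item No $k$-ary exclusion, inclusion, anonymity or independence atom,
pure or conditional, is definable in first order logic extended by all
Lindstr\"om quantifiers and all atoms of arity $<k$.
\end{enumerate}
In fact, each formula of the logic fails to define the atom in every
sufficiently large finite model.
\end{theorem}

\begin{proof}
Suppose a formula $\phi$ of the logic defines the atom $\alpha$ in a
model $M$ of size $n\ge2$. Let $p$ be the number of new symbols in
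$\phi^*$. We bound $n$ in terms of $p$. For each team $T$ satisfying
$\alpha$, Lemma~\ref{flatlemma} gives an expansion $N_T$ such that for
all assignments $s$,
\begin{equation}\label{sandwich}
s\in T\quad\Longrightarrow\quad N_T\models_s\phi^*
\quad\Longrightarrow\quad M\models_{T\cup\{s\}}\alpha.
\end{equation}

(a) Let $T$ be the graph of a function $M^k\to M$. Then $T$ satisfies
$\alpha$ and no proper superset of $T$ does, so \eqref{sandwich} yields
\[
T=\{s\mid N_T\models_s\phi^*\}.
\]
Thus the $n^{n^k}$ graphs give pairwise different expansions. The new
symbols are relation symbols of arity $\le k$ and function symbols of
arity $<k$. Since $n^{n^{k-1}}\le2^{n^k}$, each has at most $2^{n^k}$
interpretations. Hence $n^{n^k}\le2^{pn^k}$, that is, $n\le2^p$.

(b) Let $A$ be marked. By Lemma~\ref{coding} and \eqref{sandwich},
\[
A=\{\va\in M^k\mid N_{T_A}\models_{(\va,\vc)}\phi^*\}.
\]
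Thus the $2^{(n-2)n^{k-1}}$ marked relations give pairwise different
expansions. Every new symbol has arity $<k$, and so at most
$n^{n^{k-1}}$ interpretations. Hence
$2^{(n-2)n^{k-1}}\le n^{pn^{k-1}}$, that is, $2^{n-2}\le n^p$. This
fails for all large $n$.
\end{proof}

\subsection{Other atoms and logical operations}

The proof of the hierarchy theorem is now complete. A companion result,
\cite[Theorem~5.6]{HLV}, concerns logics with two more connectives and
with atoms restricted by dimension rather than arity. The same argument
covers it.

A team $T$ satisfies the \emph{intuitionistic disjunction}
$\psi_1\ilor\psi_2$ if it satisfies $\psi_1$ or $\psi_2$. It satisfies
the \emph{tensor conjunction} $\psi_1\owedge\psi_2$ if $T=T_1\cap T_2$
for some teams with $M\models_{T_i}\psi_i$. A family of sets is
\emph{convex} if it contains every set lying between two of its members.
The \emph{upper dimension} of an atom with variables $\vx$ in $M$ is the
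least number of convex families, each with a largest member, whose union
is the family of all $T(\vx)$ with $T$ satisfying the atom.

\begin{theorem}\label{other}
Let $k\ge1$, and let $L$ be generated from literals and a set of atoms
by $\land$, $\lor$, $\ilor$, $\owedge$ and Lindstr\"om quantifiers. Let
$n$ denote the size of the model.
\begin{enumerate}[(a)]
\item If each atom of $L$ has upper dimension $2^{o(n^k\log n)}$, then
the $k$-ary dependence atom is not definable in $L$.
\item If each atom of $L$ has upper dimension $2^{o(n^k)}$, then no
$k$-ary exclusion, inclusion, anonymity or independence atom is
definable in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
We supply three cases for the induction of Lemma~\ref{flatlemma}.

Flatten an atom with variables $\vx$ to $R(\vx)$. If its upper dimension
in $M$ is $d$, fix $d$ convex families as in the definition, and allow
as interpretations of $R$ only their largest members and $\emptyset$.
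Given $T$, let $R$ be the largest member of a family containing
$T(\vx)$. Then $T\subseteq D$, and $T\subseteq S\subseteq D$ implies
$T(\vx)\subseteq S(\vx)\subseteq R$. So $S$ satisfies the atom by
convexity.

Flatten $\psi_1\ilor\psi_2$ to
$(P\land\psi_1^*)\lor(\lnot P\land\psi_2^*)$ with a new $0$-ary relation
symbol $P$. Let $P$ select a disjunct that $T$ satisfies, apply the
induction hypothesis to it, and interpret the new symbols of the other
disjunct as empty.

Flatten $\psi_1\owedge\psi_2$ to $\psi_1^*\land\psi_2^*$. If
$T=T_1\cap T_2$ with $M\models_{T_i}\psi_i$, the induction hypothesis
gives $D=D_1\cap D_2\supseteq T$. For $T\subseteq S\subseteq D$ we have
$S=(T_1\cup S)\cap(T_2\cup S)$ and $T_i\subseteq T_i\cup S\subseteq D_i$.

The number of allowed expansions is a product of a fixed number of
factors, $d+1$ for each atom and $2$ for each $\ilor$. It is therefore
$2^{o(n^k\log n)}$ in (a) and $2^{o(n^k)}$ in (b). As in the proof of
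Theorem~\ref{hierarchy}, a definition would need at least $n^{n^k}$ and
$2^{(n-2)n^{k-1}}$ expansions, respectively.
\end{proof}

\section{Conclusion}

A team satisfying a formula can be enlarged by any assignment that
passes a classical test, and the parameters of this test have arity at
most that of the atoms. For suitable teams the test recovers an
arbitrary $k$-ary function or an almost arbitrary $k$-ary relation.
Counting the parameters gives the hierarchy theorem.

Two questions are not answered by this argument.

\begin{enumerate}[(1)]
\item Each atom contributes at most two new symbols. So a formula as in
Theorem~\ref{hierarchy} that defines the atom in a model of size $n$ has
at least $\frac12\log_2n$ occurrences of atoms in case (a), and at least
$(n-2)/(2\log_2n)$ in case (b). For which atoms is the order of these
bounds optimal?
\item Inclusion and anonymity atoms of the same arity have the same
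flattening. Can the $k$-ary anonymity atom be defined from $k$-ary
inclusion atoms? This was asked in \cite{HLV}.
\end{enumerate}

\end{document}
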